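\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Fock}{\mathrm{Fock}}

\title{Separability and Fock Structure of the Galilean Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider local theories with Galilean symmetry whose energy is bounded below at bounded mass, and prove that all their vacua are unentangled. We assume neither canonical fields, positive charges, a unique zero charge state, nor a factorized Hilbert space. If the local algebras are complete and the mass spectrum has a gap, we prove that they are the algebras of canonical bosons and fermions in Fock space, whatever the interactions. We also find sharp lower bounds on the entanglement of states with non-zero mass.
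\end{abstract}

\section{Introduction}

The entanglement entropy of a pure state measures how far it is from being a product over two subsystems. In field theory the subsystems are regions of space at a fixed time. A relativistic vacuum is strongly entangled, and its entropy is proportional to the area of the dividing surface in units of the cutoff \cite{Srednicki}.

Galilean theories behave differently because their translations and boosts do not commute,
\begin{equation}
 \left[ P_i, K_j \right] = -i \delta_{ij} M \ .
\end{equation}
The mass $M$ is central. The transformations it generates are built out of spacetime symmetries, yet they move no point of space.

Following an observation on the free field in \cite{Pal}, Hason \cite{Hason} showed that the Galilean vacuum has zero entanglement entropy under four assumptions: the Hilbert space factorizes, $M$ splits into local charges, these charges are non-negative, and only one state has zero charge. In the axiomatic approach \cite{LevyLeblond}, Dadashev \cite{Dadashev} showed that canonical fields with non-negative particle numbers are Fock fields. Recently Pach\'on \cite{PachonA,PachonB,PachonC} derived $M\geq0$ from positivity of the energy, and concluded that a given canonical field acts in a multiple of the Fock representation, whose vacuum is a product state. These results take the canonical fields as an input. Pach\'on also showed that uniqueness of the zero mass state does not follow from the usual axioms. This matters, since massless sectors have been argued to occur in Schr\"odinger conformal theories and to spoil their factorization properties \cite{Boisvert}.

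In this paper we start only from symmetry, locality and stability. Theorem \ref{thm:vac} removes all four assumptions of \cite{Hason}. Every vacuum is separable, and a massless sector contributes only a classical entropy, which we identify. Theorem \ref{thm:fock} derives the canonical fields that \cite{Dadashev,PachonB} assume. It says that every complete Galilean theory with a gap in the mass spectrum is a Fock theory. Theorem \ref{thm:mass} is a sharp converse: the vacuum is the only unentangled state of definite mass. Examples show that stability, completeness and the gap cannot be dropped.

Three of our tools come from earlier work. Lemma \ref{lem:spec} is essentially in \cite{PachonA,PachonB}. Lemma \ref{lem:key} is a standard use of a positive generator \cite{Borchers}, which is known to give transverse factorization of the vacuum on a null plane \cite{Driessler,Schroer}. Recognizing a Fock space by counting excited cells is an idea from the theory of continuous tensor products \cite{ArakiWoods,Tsirelson,Liebscher,Vidmar}, where the count may be infinite and the space need not be Fock. We prove what we need from all three.

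\section{Free Schr\"odinger}\label{sec:free}

We begin with the structure that we later derive in general. Let $\h=\h_+\oplus\h_-$ be an internal Hilbert space of bosonic and fermionic species, with a mass operator $\hat m>0$ that preserves $\h_\pm$. In $d\geq1$ space dimensions,
\begin{equation}\label{eq:fock}
 \Hs=\Fock\big(L^2(\R^d)\otimes\h\big)\ , \qquad M=\int d^dx\ \psi^\dagger(x)\,\hat m\,\psi(x)\ ,
\end{equation}
where the Fock space is symmetric in the bosons and antisymmetric in the fermions. Let $\F_0(A)$ be the von Neumann algebra generated by the canonical fields smeared in an open region $A$.

If $A$ and $B$ are disjoint and cover space up to a null set, then
\begin{equation}\label{eq:split}
 \Hs=\Hs_A\otimes\Hs_B\ ,\qquad \Hs_A=\Fock\big(L^2(A)\otimes\h\big)\ .
\end{equation}
The tensor product is graded, which means that an odd operator picks up a sign when it passes an odd vector. The algebra $\F_0(A)$ is the algebra $\B(\Hs_A)$ of all bounded operators on the first factor. It consists exactly of the operators whose graded commutators with $\F_0(B)$ vanish. The entanglement entropy of a pure state with reduced density matrix $\rho_A$ is
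\begin{equation}\label{eq:vn}
 S(A)=-\mathrm{Tr}\left(\rho_A\log\rho_A\right)\ .
\end{equation}
The Fock vacuum is a product in \eqref{eq:split}, so it has $S(A)=0$ \cite{Pal,Hason}.

The free Hamiltonian played no role here. We call a theory a \emph{Fock theory} if its Hilbert space, mass, momentum and local algebras are the ones above\footnote{We require this of the algebras of all open regions whose boundary has measure zero.}, with any Hamiltonian. In particular, the number of particles need not be conserved.

\section{Theories with Galilean Symmetry}

We now consider a theory on a separable Hilbert space $\Hs$ with the following properties.

\begin{itemize}
\item[(G)] \emph{Symmetry.} The operators $H,P,K,M$ generate a strongly continuous unitary representation of the centrally extended Galilei group. Rotations are not needed. We write $T(x)=e^{-ix\cdot P}$ and $U(v)=e^{iv\cdot K}$, so that
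\begin{equation}\label{eq:boost}
 U(v)^*PU(v)=P+Mv\ ,\qquad U(v)^*HU(v)=H+v\cdot P+\tfrac12Mv^2\ .
\end{equation}
\item[(L)] \emph{Locality.} Each open region $A\subset\R^d$ has a von Neumann algebra $\F(A)$ of operators at time zero. It increases with $A$ and is generated by the algebras of the bounded subregions of $A$. Moreover,
\[
 T(x)\F(A)T(x)^*=\F(A+x)\ ,\qquad U(v)\F(A)U(v)^*=\F(A)\ .
\]
A fermion parity $\Gamma=\Gamma^*=\Gamma^{-1}$ commutes with the symmetry group and preserves each $\F(A)$. Operators of definite parity in disjoint regions commute, unless both are odd, in which case they anticommute.
\item[(S)] \emph{Stability.} For every $L$, the Hamiltonian is bounded below on the spectral subspace $|M|<L$.
\end{itemize}

Let $\Hs_0$ be the space of translation invariant vectors, which we assume is non-zero, and let $E$ be the projection on it. A \emph{vacuum} is any state $\omega(a)=\mathrm{Tr}(\rho a)$ with $\rho$ supported in $\Hs_0$. We shall see that this includes every normalizable eigenstate of $H$.\footnote{Infinite systems at finite density, such as those of \cite{Mintchev}, are not covered. Boosts are spontaneously broken there, so (G) fails.}

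The Hilbert space need not factorize, so we use the algebraic definition of entropy \cite{OhyaPetz},
\begin{equation}\label{eq:entropy}
 S(A)=\sup\sum_k\lambda_k\,S(\omega_k\|\omega)\ .
\end{equation}
The supremum is over finite convex decompositions $\omega=\sum_k\lambda_k\omega_k$ of the state on $\F(A)$, and $S(\cdot\|\cdot)$ is the relative entropy. This equals \eqref{eq:vn} when $\F(A)=\B(\Hs_A)$, and it vanishes exactly when the state is pure on $\F(A)$. On a commutative algebra it is the Shannon entropy, that is, the supremum of the entropies of finite partitions.

\begin{theorem}\label{thm:vac}
Assume (G), (L) and (S). Let $\Phi(a)=EaE$, regarded as an operator on $\Hs_0$, let $\Z_A=\Phi(\F(A))$, and let $\omega$ be any vacuum.
\begin{itemize}
\item[(a)] $\Z_A$ is a commutative von Neumann algebra, and $\Z_{A+x}=\Z_A$.
\item[(b)] $\omega$ is separable. There are states $\omega_z$, vanishing on odd operators, and a probability measure $w$ such that
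\begin{equation}\label{eq:sep}
 \omega(a_1\cdots a_n)=\int dw(z)\ \omega_z(a_1)\cdots\omega_z(a_n)
\end{equation}
for all disjoint regions $A_1,\dots,A_n$ and all $a_j\in\F(A_j)$.
\item[(c)] $S(A)$ equals the Shannon entropy of $\omega$ on $\Z_A$.
\item[(d)] Suppose that $\omega$ is pure on $\F(\R^d)$, or that it clusters at large distances. Then it is an exact product state, and $S(A)=0$ for every region $A$.
\end{itemize}
\end{theorem}

The regions may touch, and the theory may interact. Equation \eqref{eq:sep} is the factorization of equal time $n$-point functions, which the correlation function argument of \cite{Hason} established for the free field. The proof needs two lemmas.

\begin{lemma}\label{lem:spec}
$M\geq0$ and $\ker M=\Hs_0$. Every eigenvector of $H$ lies in $\Hs_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:boost}, the joint spectrum of $(H,P,M)$ is invariant under
\[
 (\epsilon,p,\mu)\mapsto\left(\epsilon+v\cdot p+\tfrac12\mu v^2,\ p+\mu v,\ \mu\right)\ .
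\]
If $\mu<0$, or if $\mu=0$ and $p\neq0$, the energy is unbounded below on the orbit, which contradicts (S). Hence $M\geq0$ and $\ker M\subset\Hs_0$.

Fix a direction $e$ and a number $\epsilon_0$. Let $q$ be the spectral projection of one of the sets
\[
 \{p=0,\ \mu\neq0\}\ ,\qquad \{\epsilon=\epsilon_0,\ (e\cdot p,\mu)\neq(0,0)\}\ .
\]
Any point is carried into this set by at most two of the boosts $v=te$. By Fubini's theorem, $\int dt\,\|qU(te)\xi\|^2=0$ for every $\xi$. The integrand is continuous, so $q=0$. The first set gives $\Hs_0\subset\ker M$, and the second gives the statement about eigenvectors.
\end{proof}

Let $\alpha_\theta(a)=e^{i\theta M}ae^{-i\theta M}$. Since $U(v)^*T(x)U(v)T(x)^*=e^{-i(x\cdot v)M}$, the flow $\alpha_\theta$ preserves every $\F(A)$. It also preserves parity.

\begin{lemma}\label{lem:key}
Let $a,b$ be bounded, and suppose that $b\,\alpha_\theta(a)=\pm\alpha_\theta(a)\,b$ for all $\theta$, with a fixed sign. Then $E\,b\,\alpha_\theta(a)E=EbEaE$ for all $\theta$.
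\end{lemma}

\begin{proof}
For $\xi,\eta\in\Hs_0$ we have
\[
 \langle\xi,b\,\alpha_\theta(a)\eta\rangle=\langle b^*\xi,e^{i\theta M}a\eta\rangle=\pm\langle a^*\xi,e^{-i\theta M}b\eta\rangle\ .
\]
The middle expression is the Fourier transform of a finite measure on $[0,\infty)$, and the last is that of a finite measure on $(-\infty,0]$. The two measures coincide, so they are concentrated at zero. The weight at zero is $\langle b^*\xi,Ea\eta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
First, we apply Lemma \ref{lem:key} repeatedly to operators of definite parity in disjoint regions. By linearity we obtain, for all $a_j\in\F(A_j)$,
\begin{equation}\label{eq:mult}
 \Phi(a_1\cdots a_n)=\Phi(a_1)\cdots\Phi(a_n)\ .
\end{equation}
Translating $a$ does not change $\Phi(a)$, and any two bounded regions can be translated apart. Therefore $\Phi(a)\Phi(b)=\pm\Phi(b)\Phi(a)$ for all operators of definite parity in bounded regions, with a minus sign only when both are odd. If $a$ is odd, the choice $b=a^*$ gives $\Phi(a)\Phi(a)^*+\Phi(a)^*\Phi(a)=0$, so $\Phi(a)=0$. Hence all the $\Phi(a)$ commute. Both statements extend to $\F(\R^d)$ by weak continuity.

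Second, let $s=s_A$ be the projection on the closed span of $\F(A)'\Hs_0$, where the prime denotes the commutant. It belongs to $\F(A)$, commutes with $M$ and $\Gamma$, and satisfies $sE=E$. Also,
\begin{equation}\label{eq:support}
 y\in\F(A)\ \text{ and }\ yE=0\quad\Longrightarrow\quad ys=0\ .
\end{equation}
Take $a\in\F(A)$, $b,c\in\F(A)'$ and $\xi,\eta\in\Hs_0$. By Lemma \ref{lem:key},
\[
 \langle c\xi,\alpha_\theta(a)\,b\eta\rangle=\langle\xi,c^*b\,\alpha_\theta(a)\eta\rangle
\]
does not depend on $\theta$. Thus $sas$ commutes with $e^{i\theta M}$, and so with $E$. It follows that $\Phi$ is a normal $*$-homomorphism on $s\F(A)s$. It is injective by \eqref{eq:support}, and $\Phi(sas)=\Phi(a)$, so
\begin{equation}\label{eq:corner}
 s\F(A)s\cong\Z_A\ .
\end{equation}
Together with the first step this proves (a).

Third, $\omega(s)=1$, so every state in a convex decomposition of $\omega$ on $\F(A)$ is supported in $s$. Restricting such states to $s\F(A)s$ is a bijection that preserves decompositions and relative entropies. Now (c) follows from \eqref{eq:corner}.

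Fourth, identify $\Z_{\R^d}$ with the continuous functions on its spectrum. Let $w$ be the measure that represents $\omega$, and put $\omega_z(a)=\Phi(a)(z)$. These are states because $\Phi$ is positive and unital, and \eqref{eq:mult} becomes \eqref{eq:sep}. This proves (b).\footnote{Averaging $\omega_z$ over the parts of finer and finer finite partitions of unity in $\Z_{\R^d}$ exhibits \eqref{eq:sep} as a limit of finite mixtures of products of normal states.}

Finally, if $\omega$ is pure on $\F(\R^d)$, then (c) with $A=\R^d$ shows that $w$ is a point mass. If $\omega$ clusters, then \eqref{eq:mult} gives $\omega(\Phi(a)\Phi(b))=\omega(a)\omega(b)$ for operators in bounded regions. By weak continuity $\omega$ is multiplicative on $\Z_{\R^d}$, and $w$ is again a point mass. In both cases (b) and (c) give (d).\footnote{If one assumes, as in \cite{Hason}, that $M\geq0$ has a one-dimensional kernel and that $\alpha_\theta$ preserves the local algebras, then $\Phi$ is scalar. The proof then works without translations or boosts, for instance in an external potential.}
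\end{proof}

We shall also need the dependence of $s_A$ on the region.

\begin{lemma}\label{lem:half}
Suppose that $\F(\R^d)\Hs_0$ spans a dense subspace. For a unit vector $e$, let $s_t$ be the projection $s_A$ of the half-space $A=\{e\cdot x<t\}$. Then $s_t$ is strongly continuous in $t$. It tends to $1$ as $t\to-\infty$ and to $E$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Continuity follows from $s_t=T(te)s_0T(te)^*$. Let $b$ be localized in a bounded region and let $\eta\in\Hs_0$. For very negative $t$, the even operator $s_t$ commutes with $b$, so $s_tb\eta=b\eta$. For large $t$, the operator $b$ lies in the algebra of the half-space. Then $s_tbs_t$ commutes with $E$, and $s_tb\eta=s_tbs_t\eta=Eb\eta$. The vectors $b\eta$ span a dense subspace.
\end{proof}

\section{Complete Theories}

A \emph{grid} $G$ is a division of $\R^d$ into open cells by finitely many hyperplanes of the form $x_i=\mathrm{const}$. Any two grids have a common refinement. We call a theory \emph{complete} if no degrees of freedom are lost on the walls:
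\begin{itemize}
\item[(C)] For every grid, the algebras of its cells together generate $\B(\Hs)$.
\end{itemize}
Every Fock theory is complete. The converse holds if the mass has a \emph{gap}, meaning that for some $m>0$ the spectrum of $M$ avoids $(0,m)$. This is automatic when $M$ generates a compact $U(1)$, and it is not a gap in the energy.

\begin{theorem}\label{thm:fock}
Assume (G), (L), (S) and (C).
\begin{itemize}
\item[(a)] $\Hs_0$ is spanned by one vector $\Omega$. For every grid, $\Hs$ is a graded tensor product $\bigotimes_Q\Hs_Q$ over the cells, with $\F(Q)=\B(\Hs_Q)$ and with $\Omega$ a product vector. The mass splits as $M=\sum_QM_Q$, where each $M_Q$ is non-negative and has a one-dimensional kernel.
\item[(b)] If the mass has a gap $m$, the theory is unitarily equivalent to a Fock theory with $\hat m\geq m$, and $\Omega$ is the Fock vacuum.
\end{itemize}
\end{theorem}

Part (a) derives the four assumptions of \cite{Hason}. Part (b) says that the argument of Section \ref{sec:free} is the general one.

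\begin{proof}
First, we construct the tensor product. By (C), $\F(\R^d)=\B(\Hs)$, so $\Z_{\R^d}=\B(\Hs_0)$. This algebra is commutative, hence $\Hs_0=\C\Omega$. Changing the sign of $\Gamma$ if necessary, we take $\Omega$ to be even. By Theorem \ref{thm:vac}, $\Omega$ defines a product state $\omega$ that is pure on each $\F(A)$.

Let $\Hs_A$ be the closure of $\F(A)\Omega$. For disjoint regions and $a_j,b_j\in\F(A_j)$ of definite parity,
\begin{equation}
 \langle a_1\cdots a_n\Omega,\ b_1\cdots b_n\Omega\rangle=\prod_j\langle a_j\Omega,b_j\Omega\rangle\ .
\end{equation}
Indeed, $a_n^*\cdots a_1^*b_1\cdots b_n=\pm\prod_ja_j^*b_j$. The sign is positive if every $a_j^*b_j$ is even, and otherwise both sides vanish. Therefore
\[
 (a_1\Omega)\cdots(a_n\Omega):=a_1\cdots a_n\Omega
\]
defines an associative, graded commutative product of vectors in disjoint regions, and an isometry $\bigotimes_j\Hs_{A_j}\to\Hs$.

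For the cells of a grid this isometry is onto, since by (C) the operators $a_1\cdots a_n$ span a weakly dense $*$-algebra. The algebra $\F(Q)$ acts on the factor $\Hs_Q$ with the graded sign rule. It acts irreducibly because $\omega$ is pure on it, so $\F(Q)=\B(\Hs_Q)$. The unitaries $e^{i\theta M}$ preserve each $\Hs_Q$ and respect products. Thus $M=\sum_QM_Q$, with $M_Q$ the restriction of $M$ to $\Hs_Q$. This proves (a). If $G'$ refines $G$, then $\Hs_Q=\bigotimes_{Q'\subset Q}\Hs_{Q'}$, because the product over all cells of $G'$ is onto.

Second, we count excited cells. The projection $s_Q$ is $|\Omega\rangle\langle\Omega|$ acting on the factor $\Hs_Q$. Define
\begin{equation}
 n_Q=1-s_Q\ ,\qquad N_G=\sum_{Q\in G}n_Q\ .
\end{equation}
Under refinement $s_Q=\prod_{Q'\subset Q}s_{Q'}$. Hence all the $n_Q$, for all grids, commute with each other and with $M$, and $N_G$ increases under refinement. Its kernel is $\C\Omega$. The gap gives $M_Q\geq m\,n_Q$, so
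\begin{equation}\label{eq:count}
 N_G\leq M/m\qquad\text{for every grid }G\ .
\end{equation}

Third, we find the one-particle space. Put
\begin{equation}
 \K=\bigcap_G\ker(N_G-1)\ .
\end{equation}
This space is invariant under $T(x)$, $e^{i\theta M}$, $\Gamma$ and every $n_Q$. On $\K$, the $n_Q$ of any grid are orthogonal projections that sum to $1$, and they are additive under refinement. Their ranges are $\K_Q=\K\cap\Hs_Q$.

By Lemma \ref{lem:half}, for each $i$ the projections $n_{\{x_i<t\}}$ form a continuous resolution of the identity on $\K$. They define commuting self-adjoint operators $X_i$ with $T(x)^*XT(x)=X+x$. By the Stone--von Neumann theorem,
\[
 \K=L^2(\R^d)\otimes\h\ ,
\]
where $X$ is the position and $T$ is the usual translation. In particular $\K_Q=L^2(Q)\otimes\h$. Since $M$ and $\Gamma$ commute with $X$ and $T$, they act only on $\h$. They define the mass operator $\hat m\geq m$ and the splitting $\h=\h_+\oplus\h_-$.

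Fourth, we embed the Fock space. Let $D_G^0\subset\Fock(\K)$ be the space of states with at most one particle in each cell of $G$, and let
\[
 D_G=\bigotimes_Q\left(\C\Omega\oplus\K_Q\right)\subset\Hs\ .
\]
For $f_j\in\K$ supported in distinct cells, set
\begin{equation}\label{eq:J}
 J\,\psi^\dagger(f_1)\cdots\psi^\dagger(f_n)|0\rangle=f_1\cdots f_n\ ,\qquad J|0\rangle=\Omega\ .
\end{equation}
This is a unitary map from $D_G^0$ to $D_G$. Both sides are multilinear and obey the same sign rule. Expanding each $f_j$ over subcells therefore shows that the map for a finer grid extends the map for $G$. The union of the $D_G^0$ is dense, since configurations in which two particles coincide have measure zero. So $J$ extends to an isometry $\Fock(\K)\to\Hs$.

Fifth, we show that $J$ is onto. The spectral projections $\mathbf 1(N_G\leq n)$ decrease under refinement, so they converge strongly to a projection $\Pi_n$. By \eqref{eq:count}, $\Pi_n\geq\mathbf 1(M\leq nm)$, and hence $\Pi_n\to1$ as $n\to\infty$. Since $\Pi_0=E$, it is enough to approximate a vector $\xi$ in the range of $\Pi_n-\Pi_{n-1}$, with $n\geq1$. For such a vector,
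\[
 \xi_G:=\mathbf 1(N_G=n)\,\xi=\xi-\mathbf 1(N_G\leq n-1)\,\xi\ \longrightarrow\ \xi\ .
\]
Decompose $\xi_G$ according to which $n$ cells have $n_Q=1$, and let $\zeta$ be one component. It still lies in the range of $\Pi_n$. Let $G'$ refine $G$. On $\zeta$, the operator $\sum_{Q'\subset Q}n_{Q'}$ is at least $1$ for each of the $n$ excited cells $Q$. These $n$ commuting operators add up to at most $n$, so each of them equals $1$. As this holds for every $G'$, we get $\zeta\in\bigotimes_{Q\text{ excited}}\K_Q$, with $\Omega$ in the other cells. Thus $\xi_G\in D_G$, and $J$ is unitary.

Finally, we identify the operators. By \eqref{eq:J}, $J$ preserves parity and products, and it maps $\Fock(\K_Q)$ into $\Hs_Q$. Since $J$ is onto, for every grid it is the tensor product of unitaries $\Fock(\K_Q)\to\Hs_Q$. It therefore identifies $\F_0(Q)$ with $\F(Q)$ for every box $Q$.

Let $A$ be an open region whose boundary has measure zero, and let $B$ be its exterior. The boxes in $A$ generate $\F_0(A)$, so $\F_0(A)\subset\F(A)$. The boxes in $B$ generate $\F_0(B)$, so locality gives $\F(A)\subset\F_0(A)$. Both $T(x)$ and $e^{i\theta M}$ respect products, so they are the second quantizations of their restrictions to $\K$. This gives the usual momentum and the mass \eqref{eq:fock}.
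\end{proof}

\section{States with Non-Zero Mass}

We now show that any definite non-zero mass forces a finite amount of entanglement. Let $S_n$ be the Shannon entropy of the binomial distribution $2^{-n}\binom nk$. Thus $S_0=0$, $S_1=\log2$, and $S_n=\frac12\log(\pi en/2)+o(1)$ for large $n$.

\begin{theorem}\label{thm:mass}
Assume (G), (L) and (S). Let $\xi$ be a unit vector with $M\xi=M_0\xi$ and $M_0>0$, and let $S(A)$ be its entropy.
\begin{itemize}
\item[(a)] Suppose that $\F(\R^d)\Hs_0$ spans a dense subspace. Then in every direction there is a half-space $A$ with $S(A)\geq\log2$.
\item[(b)] In a Fock theory with $\hat m\leq m_+$,
\begin{equation}\label{eq:binom}
 \sup_AS(A)\geq S_n\ ,\qquad n=\lceil M_0/m_+\rceil\ ,
\end{equation}
where $A$ runs over open regions whose boundary has measure zero. Equality holds for $n$ bosons of mass $m_+$ in the same one-particle state.
\end{itemize}
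\end{theorem}

The case $n=1$ of (b) shows that the constant in (a) is sharp.

\begin{proof}
For (a), let $\varphi$ be the state defined by $\xi$. It is invariant under $\alpha_\theta$, and $E\xi=0$. By Lemma \ref{lem:half} we can choose the half-space $A$ so that $s=s_A$ has $\varphi(s)=\frac12$.

Given $a\in\F(A)$, let $y$ be a weak limit point of the averages
\[
 \frac1L\int_0^Ld\theta\ \alpha_\theta\big((1-s)as\big)\ ,\qquad L\to\infty\ .
\]
Then $y=(1-s)ys$ lies in $\F(A)$ and is invariant under $\alpha_\theta$, so it commutes with $E$. Hence $yE=EyE=0$, and $y=0$ by \eqref{eq:support}. It follows that $\varphi((1-s)as)=\varphi(y)=0$. Taking adjoints as well,
\[
 \varphi(a)=\varphi(sas)+\varphi\big((1-s)a(1-s)\big)\ .
\]
This decomposes $\varphi$ into two states of equal weight. Restricting to the algebra generated by $s$ shows that each has relative entropy at least $\log2$ with respect to $\varphi$. Now \eqref{eq:entropy} gives (a).

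For (b), note that $\xi$ is an eigenvector of $M_A+M_B$, so $\rho_A$ commutes with $M_A$. As usual for a conserved charge, $S(A)$ is then at least the Shannon entropy of any finite coarse-graining of $M_A$.

The vector $\xi$ defines a joint probability distribution of the particle number $N\geq n$, the masses $m_j>0$ and the positions. Given $N$ and the masses, the positions have a density. Let $A_k$ be the union of slabs $\{\sin(k\,e\cdot x)>0\}$, for a fixed direction $e$. By the Riemann--Lebesgue lemma for periodic functions, as $k\to\infty$ the indicators that the particles lie in $A_k$ converge in distribution to independent fair bits $\tau_j$. By dominated convergence, for every Borel set $\Delta$,
\[
 \mathrm{Prob}(M_{A_k}\in\Delta)\longrightarrow\mathrm{Prob}(Y\in\Delta)\ ,\qquad Y=\sum_{j=1}^N\tau_jm_j\ .
\]
Therefore $\liminf_kS(A_k)$ is at least the Shannon entropy of $Y$.

Condition on $N$, on the masses, and on the $\tau_j$ with $j>n$. Since the masses are positive, the subsets of $\{1,\dots,n\}$ for which $Y$ takes one of $r$ given values contain no chain of $r+1$ sets. By a theorem of Erd\H os \cite{Erdos}, the size of such a family is at most the sum of the $r$ largest binomial coefficients. So any $r$ values of $Y$ have total probability at most the sum of the $r$ largest numbers $2^{-n}\binom nk$, and this remains true without the conditioning. Thus either $Y$ has a continuous part and infinite entropy, or its distribution is majorized by the binomial one. In both cases its entropy is at least $S_n$, which proves \eqref{eq:binom}.

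For $n$ bosons in one state $f$, write $f=1_Af+1_Bf$ and $p=\|1_Af\|^2$. Expanding $\psi^\dagger(f)^n|0\rangle$ gives the known Schmidt weights $\binom nkp^k(1-p)^{n-k}$ \cite{Simon}. Their entropy is largest at $p=\frac12$ \cite{SheppOlkin}, so equality holds.
\end{proof}

\section{Explanatory Examples}

We end with four examples that show the role of each assumption.

\paragraph{An unstable theory.} Take the bosonic Fock space over $L^2(\R^d_p\times\R^d_u)$, with one massive Klein--Gordon field $\phi(x,u),\pi(x,u)$ at time zero for each value of a label $u$. Let $\F(A)$ be generated by the fields with $x\in A$. Let $P$ and $H$ be the second quantizations of $p$ and $u\cdot p$, let boosts act by $u\mapsto u+v$, and put $M=0$. Then (G) and (L) hold, and the evolution $\phi(t,x,u)=\phi(x-ut,u)$ is local. The only vacuum is the usual Klein--Gordon vacuum. It is pure on $\F(\R^d)$, yet it has non-zero connected correlations between disjoint regions. So Theorem \ref{thm:vac} fails without (S), even when $M\geq0$.

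\paragraph{A massless sector.} Couple a free Schr\"odinger field, with number operator $N$, to a single global spin:
\[
 H=H_{\rm free}-\sigma_x+g(1+\sigma_z)N\ ,\qquad g>0\ .
\]
Let $\F(A)$ be generated by $\F_0(A)$ and $\sigma_z$. This is similar to a two-level example in \cite{PachonB}. The ground state is unique, and it has $\sigma_x=1$ and no particles. Here $\Z_A$ is generated by $\sigma_z$, so $S(A)=\log2$ for every non-empty region. Thus the entropy of a Galilean vacuum can be non-zero, although by Theorem \ref{thm:vac} it never comes from entanglement between disjoint regions.

\paragraph{An incomplete theory.} Restrict a free fermion to states of even particle number, and keep only the even operators. The mass has a gap. However, the fermion parity of a box $Q$ is a non-trivial central element of $\F(Q)$, so the Hilbert space does not factorize and Theorem \ref{thm:fock} fails without (C). The argument of \cite{Hason} does not apply as it stands, while Theorem \ref{thm:vac} still gives $S(A)=0$.

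\paragraph{A theory without a mass gap.} We follow the random set method of \cite{Tsirelson}. Take species $k=1,2,\dots$ of mass $2^{-k}$, and two kinds of objects labelled by a point $c$ and an index $k$. The first kind is a single particle of species $k$ at $c$. The second is a \emph{swarm}, which has one particle of each species $j\geq k$ at $c+2^{-j}y_j$, with the $y_j$ independent and uniform in the unit cube. Consider a Poisson process of objects with finite intensity, in which for both kinds $c$ is Gaussian and $k$ has probability $2^{-k}$. Let $\nu$ be the law of the resulting configuration of particles, and put $\Hs=L^2(\nu)$.

For a grid $G$, let $\nu_G$ be the law obtained by conditioning on every object lying inside one cell. It is a product over the cells and is absolutely continuous with respect to $\nu$. The converse absolute continuity also holds. Indeed, almost surely all but finitely many members of a swarm lie in the cell of its centre, and the earlier members have a joint density, so they can be counted as single particles. Multiplication by the square root of the Radon--Nikodym derivative thus factorizes $\Hs$ over the cells, consistently with refinement. Let $\F(A)$ be generated by the factors of the boxes in $A$.

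Translations preserve the null sets of $\nu$, so they act unitarily. Let $M$ and $K$ be multiplication by the total mass and by the sum of mass times position. Put $H=P^2/2M$, with $H=0$ on the empty configuration. Then (G), (L), (S) and (C) hold. On configurations containing a swarm, $N_G\to\infty$ under refinement, whereas in a Fock theory $N_G$ is bounded by the particle number. So Theorem \ref{thm:fock}(b) fails without the gap. The Hamiltonian of this example is not local, and we do not know whether a locality condition on $H$ could replace the gap.

\end{document}
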